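\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Op}{Op}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde G}
\newcommand{\tGa}{\widetilde\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Exact Oscillation\\ of Automorphic Distributions for $SL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Schmid proved that the antiderivatives of the boundary distributions of Maass forms and of weight one cusp forms violate certain H\"older conditions at irrational points. We compute the oscillation of these functions on every small interval, up to bounded factors, and show that it is realized on all but an arbitrarily small part of the interval. This decides every pointwise H\"older condition, including the critical one. The underlying estimate applies to every automorphic distribution for a lattice in $SL(2,\R)$, with any unitary multiplier, and to each of its fractional integrals that is a locally integrable, non-smooth function. As a further application we obtain the full $L^2$ spectrum of $\sum n^{-b}e^{2\pi i n^2x}$, $\frac12<b\le 1$, conjectured by Seuret and Ubis.
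\end{abstract}

\section{Introduction}\label{intro}

The series $\sum n^{-2}\sin(2\pi n^2x)$, traditionally attributed to Riemann, owes its irregularity to the modularity of the theta function. Hardy \cite{Har} and Gerver \cite{Ge} located its points of differentiability, Duistermaat \cite{Du} explained its self-similarity, and Jaffard \cite{Ja} found its H\"older exponent at every point.

Miller and Schmid \cite{MS} showed that such irregularity is a general effect of automorphy. Take a non-constant square-integrable Maass form with eigenvalue $\frac14(1-\lambda^2)$, or a cusp form of weight one (with $\lambda=0$), for a subgroup of finite index in $SL(2,\Z)$. Its boundary distribution $\tau$ is, up to a constant, the derivative of a continuous periodic function $\phi$. Suppose $\Re\tau\not\equiv0$, fix an irrational number $x_0$, and put
\begin{equation}\label{Q}
H=\frac{1+\Re\lambda}2\,,\qquad
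Q_\alpha(x)=\frac{|\Re\phi(x)-\Re\phi(x_0)|}{|x-x_0|^{\alpha}}\,.
\end{equation}
The main theorem of \cite{MS} asserts that $\limsup_{x\to x_0}Q_\alpha(x)=\infty$ in three cases:
\begin{equation}\label{MScases}
\begin{aligned}
&\text{a)\ \ $\Re\lambda\le0$ and $\alpha\ge 2H$;}\\
&\text{b)\ \ $\Re\lambda\le0$, $\alpha>H$, and $x_0$ has irrationality measure $2$;}\\
&\text{c)\ \ $\lambda>0$ and $\alpha>H$.}
\end{aligned}
\end{equation}

More is now known about holomorphic forms. After work of Chamizo \cite{Ch}, Petrykiewicz \cite{Pe}, and Chamizo, Petrykiewicz and Ruiz-Cabello \cite{CPR}, Pastor \cite{Pa} determined the H\"older exponents of their continuous fractional integrals at all points; see also \cite{BV}. Seuret and Ubis \cite{SU} treated the unbounded fractional integrals of the theta function, at points satisfying a Diophantine condition. An exponent does not detect factors $|x-x_0|^{o(1)}$, and it may reflect the behavior of a function along just one sequence of points. For Maass forms we know of no improvement of (\ref{MScases}), even at the level of exponents.

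Here we determine the oscillation itself. If $\tau$ is cuspidal, which is automatic when $\Re\lambda\le0$, the answer is
\begin{equation}\label{introformula}
\osc_{[x,x+h]}\Re\phi\ \asymp\ \min_{a\in\Z,\ q\ge1}\bigl(|qx-a|+qh\bigr)^{1+\Re\lambda},
\end{equation}
uniformly for all real $x$ and all small $h>0$. In the non-cuspidal case two explicit terms must be added. Moreover, $\Re\phi$ differs from any given constant by this order of magnitude on all of the interval except an arbitrarily small proportion (theorem \ref{first}). For cuspidal $\tau$ we deduce the following.
\begin{itemize}
\item At \emph{every} irrational point, and from either side, $\limsup Q_\alpha=\infty$ if and only if $\alpha>H$. For $\alpha=H$ the upper limit lies between two positive constants independent of $x_0$, and we identify its value for almost all $x_0$.
\item $Q_\alpha$ tends to $\infty$ \emph{outside a set of density zero} if and only if $q_n^\alpha q_{n+1}^{\alpha-2H}\to\infty$, where the $q_n$ are the continued fraction denominators of $x_0$. So this stronger conclusion holds in the cases a) and b) of (\ref{MScases}), and for it both ranges of $\alpha$ are best possible.
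\end{itemize}
For non-cuspidal $\tau$, too, we obtain a necessary and sufficient condition for $\limsup Q_\alpha=\infty$.

These are special cases of theorem \ref{main}, which allows any lattice, any unitary multiplier, any $\lambda\in\C$, and any order of integration. Eisenstein series are included. Its hypotheses say only that the fractional integral is a function, and not a smooth one. Among its consequences are Pastor's formulas for the pointwise exponent and the conjecture of Seuret and Ubis.

The paper is arranged as follows. Section \ref{autosec} introduces automorphic distributions and their constant terms. In section \ref{regsec} we state the general theorem and prove the upper bound; the lower bound occupies section \ref{lowsec}. We draw pointwise conclusions in section \ref{pointsec}, and return to the functions $\phi$ in section \ref{firstsec}. The last section discusses holomorphic forms and the necessity of our hypotheses.

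Several ideas come from earlier work. The use of an automorphic form as a wavelet transform is due to Holschneider and Tchamitchian \cite{HT} and to Jaffard \cite{Ja}. Ford discs, and the return of a vertical line to a compact part of the quotient, are used in \cite{Ch,CPR,Pa}. Global H\"older bounds for boundary distributions go back to Otal \cite{Ot} and Schmid \cite{S}. What we add is an upper bound that remains sharp inside the cusps, and a lower bound in measure which rests on a rigidity property of the rescaled limits.

\section{Automorphic distributions and constant terms}\label{autosec}

Let $\G$ be a lattice in $G=PSL(2,\R)$. The universal cover $\tG$ acts on the universal cover $X$ of $\R\mathbb P^1$. The inverse image $\tGa$ of $\G$ contains the center of $\tG$, and all its orbits in $X$ are dense. We identify $\R$ with one of the intervals of $X$ that lie over $\R$. Fix $\lambda\in\C$ and put $s=(1-\lambda)/2$. The group $\tG$ acts on distributional $s$-densities $\tau(x)(dx)^s$ on $X$; in local coordinates,
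\[
(\tau|g)(x)=g'(x)^s\,\tau(gx).
\]

\begin{definition}
The density $\tau$ is automorphic if $\tau|\gamma=\chi(\gamma)\tau$ for all $\gamma\in\tGa$, where $\chi$ is a unitary character.
\end{definition}

The space $V^{-\infty}_{\lambda,\delta}$ of \cite{MS} consists of the densities on which a generator of the center acts by $(-1)^\delta$. Thus all the automorphic distributions of that paper are covered, and we impose no condition at the cusps. The boundary value of a holomorphic form of real weight $k>0$ with unitary multiplier is automorphic, with $\lambda=1-k$.

A Schwartz function $v$ on $\R$, extended by zero, is a smooth compactly supported $(1-s)$-density on $X$. Hence $\tau|g$ restricts to a tempered distribution on $\R$, and $\langle\tau|g,v\rangle$ is smooth in $g$. For $z=x+iy$ in the upper half plane, let $b_z\in\tG$ be the lift of $u\mapsto x+yu$ that preserves $\R$. We write $e(x)=e^{2\pi ix}$ and $\widehat T(t)=\int T(x)e(-tx)\,dx$. The constants implied by $\ll$ and $\asymp$ may depend on $\tau$ and on fixed parameters, but not on the point, cusp or interval being varied.

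If $\G$ has cusps, we assume that $\infty$ is one of them, and choose a $\G$-invariant family of disjoint open horodiscs $B_\xi$, one at each cusp $\xi$. After a dilation, $B_\infty=\{y>1\}$. Let $\rho_\xi$ be the diameter of $B_\xi$ for finite $\xi$. Then $B_\xi=\{Y_\xi>1\}$, where
\[
Y_\infty(z)=y,\qquad Y_\xi(z)=\frac{\rho_\xi\,y}{|z-\xi|^2}\,.
\]
For subgroups of $PSL(2,\Z)$ we use the Ford discs, with $\rho_{a/q}=q^{-2}$. Disjointness implies
\begin{equation}\label{disjoint}
\rho_\xi\le1,\qquad \rho_\xi\rho_{\xi'}\le|\xi-\xi'|^2,\qquad Y_\xi Y_{\xi'}\le1\qquad(\xi\ne\xi').
\end{equation}
Put $Y=\max(1,\sup_\xi Y_\xi)$; for cocompact $\G$, $Y\equiv1$. The function $\log Y$ is Lipschitz in the hyperbolic metric, and each set $\{Y\le Y_0\}$ is compact modulo $\G$.

Let $n_t$ be the one-parameter subgroup of $\tG$ covering $u\mapsto u/(1-tu)$. Together with the center, it generates the stabilizer of the horodisc of diameter $1$ at the origin, which $b_{\xi+i\rho_\xi}$ maps onto $B_\xi$. So there are finitely many $g_j\in\tG$, one for each class of cusps, such that for every finite cusp
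\[
b_{\xi+i\rho_\xi}=\gamma g_jn_t\quad\text{for some $\gamma\in\tGa$, some $j$, and some $t$.}
\]
Moreover $g_jn_{w_j}g_j^{-1}\in\tGa$ for some $w_j>0$. The function $t\mapsto\tau|g_jn_t$ therefore has period $w_j$, up to a factor of modulus one. Let $T_j$ be its mean value over $\R$, which is zero unless that factor is $1$. The \emph{constant term} $\tau_\xi$ is the mean of the translates of $\tau$ by the unipotent group fixing $\xi$. On $\R$,
\begin{equation}\label{tauxi}
\tau_\xi(x)=\chi(\gamma)\,\rho_\xi^{-s}\,T_j\bigl((x-\xi)/\rho_\xi\bigr).
\end{equation}
Invariance under $n_t$ gives $u^2T_j'+2suT_j=0$, so $uT_j'+2sT_j$ is a multiple of the Dirac mass at $0$. Equivalently, $t\,\widehat T_j{}'+\lambda\widehat T_j$ is constant. Consequently, for $\pm t>0$,
\begin{equation}\label{That}
\widehat T_j(t)=A_{j,\pm}|t|^{-\lambda}+A_j\quad(\lambda\neq0),\qquad
\widehat T_j(t)=A_{j,\pm}+A_j\log|t|\quad(\lambda=0).
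\end{equation}
The next lemma is the usual approximation of an automorphic form by its constant term.

\begin{lem}\label{decay}
Fix a Schwartz function $v$ and numbers $Y_0\ge1$, $N\ge0$. Then
\begin{itemize}
\item[\rm a)] $\langle\tau|b_z,v\rangle\ll1$ if $Y(z)\le Y_0$;
\item[\rm b)] $\langle(\tau-\tau_\xi)|b_z,v\rangle\ll Y(z)^{-N}$ if $\xi$ is a finite cusp and $z\in B_\xi$.
\end{itemize}
\end{lem}

\begin{proof}
In a), $b_z$ stays in a compact set modulo $\tGa$. For b), put $Y=Y(z)$ and write $b_z=\gamma g_jn_{t_0}b_{i/Y}k$, with $\gamma\in\tGa$ and $k$ in a fixed compact set. The quantity to be estimated is $\chi(\gamma)$ times the difference between $F(t_0)$ and the mean of
\[
F(t)=\langle\tau|g_jn_tb_{i/Y}k,\,v\rangle .
\]
Since $n_tb_{i/Y}=b_{i/Y}n_{t/Y}$, we have $F^{(l)}(t)=Y^{-l}\langle\tau|g_jn_tb_{i/Y},v_{k,l}\rangle$, where for each $l$ the $v_{k,l}$ form a bounded set of test densities. Now $b_{i/Y}$ fixes all points of $X$ over $0$ and $\infty$. The densities $v_{k,l}|b_{i/Y}^{-1}$ are thus supported in a compact set independent of $Y$ and $l$, and their derivatives of any given order grow at most like a power of $Y$ independent of $l$. As $\tau$ has finite order on compact sets, $F^{(l)}\ll_l Y^{N_0-l}$ on $[0,w_j]$, with $N_0$ independent of $l$. Fourier expansion shows that $F$ differs from its mean by $O_l(\sup|F^{(l)}|)$ for $l\ge2$. Take $l$ large.
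\end{proof}

\section{Regularity of fractional integrals}\label{regsec}

Fix $\beta\in\R$ and $\mu_\pm\in\C$, and let $\mu(t)=\mu_\pm|t|^{-\beta}$ for $\pm t>0$. Choose a real even function $\theta\in C_c^\infty(\R)$ equal to $1$ near $0$. Writing $\Op$ for Fourier multipliers, we define
\begin{equation}\label{deff}
f=\Re\,\Op\bigl(\mu(1-\theta)\bigr)\tau,\qquad H=\beta-\Re s.
\end{equation}
If $\G$ has cusps, then $\tau=\sum c(t)e(tx)$, with $t$ in an arithmetic progression. When the support of $\theta$ is small,
\[
f(x)=\Re\sum\nolimits_{t\ne0}\mu(t)\,c(t)\,e(tx).
\]
The choice $\mu(t)=(2\pi it)^{-1}$ gives $\Re\phi$ and the value of $H$ in (\ref{Q}). Imaginary parts are obtained by replacing $\mu$ with $-i\mu$.

The contribution of the constant term at a finite cusp $\xi$ is described by
\[
\sigma_\xi(t)=e(\xi t)\Bigl(\mu(t)\widehat\tau_\xi(t)+\overline{\mu(-t)\widehat\tau_\xi(-t)}\Bigr),\qquad t>0.
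\]
By (\ref{tauxi}) and (\ref{That}), $\sigma_\xi$ has the form shown on the left below, and we define $M_\xi$ as on the right:
\begin{equation}\label{sigmaM}
\begin{aligned}
\sigma_\xi(t)&=\sum\nolimits_\nu C_\nu t^{-1-\nu},& M_\xi(y)&=\sum\nolimits_\nu|C_\nu|\,y^{\Re\nu}&&(\lambda\ne0),\\
\sigma_\xi(t)&=(C+C'\log t)\,t^{-1-\nu},\ & M_\xi(y)&=(|C-C'\log y|+|C'|)\,y^{\nu}&&(\lambda=0).
\end{aligned}
\end{equation}
Here $\nu$ runs over the distinct numbers among $\beta-1$, $\beta-1+\lambda$, $\beta-1+\bar\lambda$, and the coefficients depend on $\xi$. In both cases $M_\xi(y)$ is a norm of the function $t\mapsto y^{-1}\sigma_\xi(t/y)$ in a fixed finite-dimensional space, and (\ref{tauxi}) gives
\begin{equation}\label{Mrho}
M_\xi(\rho_\xi)\ll\rho_\xi^H .
\end{equation}
Let $\nu_0$ be the least real part of an exponent $\nu$ that actually occurs in some $\sigma_\xi$, with $\nu_0=\infty$ if there is none. We fix $p\in[1,\infty]$ and assume
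\begin{equation}\label{hyp}
H>0,\qquad \nu_0>-1/p,\qquad f\notin C^\infty(\R).
\end{equation}
We shall see in section \ref{finalsec} that a non-smooth $f$ cannot be locally in $L^p$ (continuous, if $p=\infty$) unless the first two conditions hold.

Fix any integer $m\ge2H+1$ that exceeds all the $\Re\nu$. The \emph{singular term} $S_\xi$ is defined, modulo polynomials of degree less than $m$, by
\[
S_\xi^{(m)}(x)=\Re\int_0^\infty(2\pi it)^m\sigma_\xi(t)\,e\bigl(t(x-\xi)\bigr)\,dt,
\]
in the sense of distributions. It is elementary: a term $C_\nu t^{-1-\nu}$ with $\nu\notin\Z$ contributes $\Re\bigl(C_\nu\Gamma(-\nu)(-2\pi i(x-\xi))^\nu\bigr)$, and logarithms may appear in the other cases. For a compact interval $I$ put
\[
\|g\|_I=\Bigl(\frac1{|I|}\int_I|g|^p\Bigr)^{1/p},\qquad E(g,I)=\inf_{\deg P<m}\|g-P\|_I ,
\]
with the supremum norm if $p=\infty$. If $I$ has midpoint $x_I$ and length $h\le1$, let
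\begin{equation}\label{rI}
z_I=x_I+ih,\qquad r_I=\frac h{Y(z_I)}\,,\qquad
S_I=\begin{cases}S_\xi&\text{if }z_I\in B_\xi,\\ 0&\text{if }Y(z_I)=1.\end{cases}
\end{equation}

\begin{thm}\label{main}
Under the hypotheses (\ref{hyp}), $f$ is locally in $L^p$, and continuous if $p=\infty$. The following hold uniformly for all intervals $I$ of length at most $1$.
\begin{itemize}
\item[\rm a)] $E(f-S_I,I)\ll r_I^H$.
\item[\rm b)] For every $\eps>0$ there is a constant $c>0$ such that, for all polynomials $P$ of degree less than $m$,
\[
\bigl|\{x\in I:\ |f(x)-P(x)|\le c\,r_I^H\}\bigr|\ \le\ \eps\,|I|.
\]
\item[\rm c)] $E(f,I)\asymp r_I^H+E(S_I,I)$.
\end{itemize}
\end{thm}

Part b) implies $E(f,I)\gg r_I^H$, so c) follows from a), b) and the triangle inequality. We prove a) in this section and b) in the next.

Let $\Psi(t)=-t\theta'(t)$, so that $\int_0^\rho\Psi(yt)\,dy/y=1-\theta(\rho t)$. Let $\psi$ be the Fourier transform of $\mu\Psi$, a Schwartz function. Define
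\begin{equation}\label{W}
\begin{aligned}
W(x,y)&=\Re\bigl(y^{\beta-s}\langle\tau|b_z,\psi\rangle\bigr),\\
W_\xi(x,y)&=\Re\bigl(y^{\beta-s}\langle\tau_\xi|b_z,\psi\rangle\bigr)
=\Re\int_0^\infty\sigma_\xi(t)\Psi(yt)\,e\bigl(t(x-\xi)\bigr)\,dt.
\end{aligned}
\end{equation}
Thus $W(\cdot,y)=\Re\Op(\mu(t)\Psi(yt))\tau$. As distributions,
\begin{equation}\label{recon}
f=\int_0^1W(\cdot,y)\frac{dy}y\,,\qquad
S_\xi=\int_0^{\rho_\xi}W_\xi(\cdot,y)\frac{dy}y+R_\xi,\qquad R_\xi^{(m)}\ll\rho_\xi^{H-m}.
\end{equation}
Here $R_\xi$ is smooth, and the bound follows from (\ref{Mrho}) on estimating $\int_0^\infty t^m|\sigma_\xi(t)\theta(\rho_\xi t)|\,dt$. Lemma \ref{decay}, applied to the derivatives of $\psi$, and integration by parts in (\ref{W}) show that for all $k,N\ge0$,
\begin{equation}\label{Wbounds}
\begin{aligned}
y^k\partial_x^kW&\ll y^H&&\text{if }Y(z)=1,\\
y^k\partial_x^k(W-W_\xi)&\ll y^HY(z)^{-N}&&\text{if }z\in B_\xi,\\
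y^k\partial_x^kW_\xi&\ll M_\xi(y)\,(1+|x-\xi|/y)^{-N}\quad&&\text{for all }z.
\end{aligned}
\end{equation}
Choose $0<\eps_0<\min(H,\nu_0+1/p)$ and put $\kappa=H+1/p-\eps_0$. Then $\kappa>1/p$, $\kappa>H-\nu_0$, and $m>H+\kappa$. By (\ref{sigmaM}) and (\ref{Mrho}),
\begin{equation}\label{Mbound}
M_\xi(y)\ll y^H(\rho_\xi/y)^\kappa\qquad(y\le\rho_\xi).
\end{equation}
Outside $B_\xi$ we have $(1+|x-\xi|/y)^2\ge\rho_\xi/y$. Hence $y^k\partial_x^kW_\xi\ll y^H$ there, as long as $y\le\rho_\xi$.

\begin{lem}\label{Slemma}
$S_\xi$ is locally in $L^p$, and continuous if $p=\infty$. For $y>0$, and for any interval $I$, with $D=|z_I-\xi|$,
\[
E(S_\xi,[\xi-y,\xi+y])\asymp M_\xi(y),\qquad E(S_\xi,I)\ll(|I|/D)^mM_\xi(D).
\]
\end{lem}

\begin{proof}
The norm of $W_\xi(\cdot,y)$ in $L^p(\R)$ is $O(y^{1/p}M_\xi(y))$, which is integrable against $dy/y$ near $0$. This proves the first assertion. By (\ref{Wbounds}), $S_\xi-R_\xi$ is smooth away from $\xi$ and decays rapidly at infinity, with all its derivatives. If it is also smooth near $\xi$, its Fourier transform decays rapidly, and then $\sigma_\xi=0$.

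These remarks apply to any function $\sigma$ of the form (\ref{sigmaM}) whose exponents satisfy $\Re\nu>-1/p$, and to the corresponding function $S$ with $\xi=0$. So $\sigma\mapsto E(S,[-1,1])$ is a norm on the finite-dimensional real vector space of such $\sigma$. Since $S_\xi(\xi+yu)$ corresponds to $y^{-1}\sigma_\xi(t/y)$, the first estimate follows. It implies the second when $D\le4|I|$, because $I\subset[\xi-2D,\xi+2D]$. When $D>4|I|$ we have $D/2\le|x-\xi|\le2D$ on $I$, and the same scaling gives $S_\xi^{(m)}\ll D^{-m}M_\xi(D)$ there.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}\,a)]
Let $h=|I|$. We treat two situations at once.
\begin{itemize}
\item[A.] $Y(z_I)\le Y_0$, for a fixed $Y_0$. Put $D=\rho=h$ and $Z=W$, and let $\xi'$ range over all finite cusps.
\item[B.] $z_I\in B_\xi$. Put $D=|z_I-\xi|$, $\rho=\rho_\xi$ and $Z=W-1_{y<\rho}W_\xi$, and let $\xi'$ range over the finite cusps other than $\xi$.
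\end{itemize}
In both, set $r=D^2/\rho$. Then $r\le h\le D\le\rho$ and $r\asymp r_I$. Note that
\begin{equation}\label{smoothpart}
h^m\rho^{H-m}\le\rho^H(D/\rho)^{2H}=r^H .
\end{equation}
In view of (\ref{recon}), it suffices to prove $\int_0^1E(Z(\cdot,y),I)\,dy/y\ll r^H$.

For $x\in I$ we have $\rho\,\rho_{\xi'}\ll(D+|x-\xi'|)^2$. This follows from $Y_{\xi'}(z_I)\le Y_0$ in situation A, and from (\ref{disjoint}) in situation B. Hence
\[
\rho_{\xi'}\ll L(y)\,(1+|x-\xi'|/y)^2,\qquad\text{where }L(y)=\max(D,y)^2/\rho .
\]
Combining this with (\ref{Wbounds}), (\ref{Mbound}) and the remark after (\ref{Mbound}), we obtain for $x\in I$ and $y\le1$
\begin{equation}\label{Zbound}
\frac{y^k|\partial_x^kZ|}{y^H}\ll1+\sum_{\xi'}1_{B_{\xi'}}(z)\Bigl(\frac{\min(\rho_{\xi'},L(y))}y\Bigr)^{\kappa}\Bigl(1+\frac{|x-\xi'|}y\Bigr)^{-2}.
\end{equation}
The sum has at most one non-zero term. We distinguish three ranges of $y$.

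First let $y\le8r$, so that $L(y)\le64r$. We claim that
\begin{equation}\label{small}
\|Z(\cdot,y)\|_I\ll r^H(y/r)^{\eps_0}.
\end{equation}
For $p=\infty$ this is immediate from (\ref{Zbound}). For $p<\infty$, consider the discs $B_{\xi'}$ that meet the segment $I+iy$. Those with $\xi'\notin I$ contain an endpoint of the segment, so there are at most two of them. By (\ref{disjoint}), cusps with $\rho_{\xi'}>R$ are at least $R$ apart. Thus at most $3+h/R$ of our discs have diameter greater than $R$. As $\kappa p>1$, summing over these discs gives
\[
\sum\min(\rho_{\xi'},r)^{\kappa p}\ll\int_0^rR^{\kappa p-1}\,\frac hR\,dR\ll h\,r^{\kappa p-1}.
\]
Integrating the $p$-th power of (\ref{Zbound}), we find $\|Z(\cdot,y)\|_I^p\ll y^{Hp}(1+(r/y)^{\kappa p-1})$, which implies (\ref{small}). This range therefore contributes $O(r^H)$. In situation A with $h=1$, (\ref{small}) also shows that $f$ is locally in $L^p$, and continuous if $p=\infty$.

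Next let $y\ge\rho/2$. Then $L(y)\le4y^2/\rho$, and (\ref{Zbound}) gives
\begin{equation}\label{large}
\partial_x^kZ\ll y^{H-k}(y/\rho)^\kappa\qquad(x\in I).
\end{equation}
Since $E(g,I)\le h^m\sup_I|g^{(m)}|$ and $m>H+\kappa$, the contribution is $O(h^m\rho^{H-m})$, and (\ref{smoothpart}) applies.

The range $8r<y<\rho/2$ occurs only in situation B. There, for $x\in I$,
\[
Y_\xi(z)^{-1}\le4r/y+y/\rho<1,
\]
so the second line of (\ref{Wbounds}) is available. If $y\le D$, then $Y(z)^{-1}\le5r/y$ and $Z\ll y^H(r/y)^{2H}$, which contributes $O(r^H)$. If $y\ge D$, then $Y(z)^{-1}\le5y/\rho$ and $\partial_x^mZ\ll y^{H-m}(y/\rho)^H$. This contributes $O(h^mD^{2H-m}\rho^{-H})=O(r^H)$.
\end{proof}

\section{Oscillation in measure}\label{lowsec}

Magnifying $f$ replaces $\tau$ by a translate and multiplies it by a phase. We must show that no limit of this process has a smooth real part. Let $\mathbb U=\{\pm1\}$ if $\lambda$ and $\chi$ are both real, and let $\mathbb U$ be the unit circle otherwise. For $g\in\tG$ and $\omega\in\mathbb U$, put
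\[
f_{g,\omega}=\Re\bigl(\omega\Op(\mu(1-\theta))(\tau|g)\bigr).
\]

\begin{lem}\label{rigid}
If $f$ is not smooth, then $f_{g,\omega}$ is not smooth on any open interval.
\end{lem}

\begin{proof}
Write $T\sim T'$ on an open set if the wave front set of $T-T'$ contains no positive covector over that set. We use the standard properties of wave front sets \cite[Chapters 8 and 18]{Ho}. The relation $\sim$ is preserved by smooth multipliers and by orientation preserving diffeomorphisms, and is unaffected by elliptic operators. A tempered distribution with spectrum in $(-\infty,0]$ is $\sim0$. A real distribution is $\sim0$ if and only if it is smooth.

Put $U=\mu_+\tau$ and $V=\overline{\mu_-\tau}$. These are automorphic, with parameters $(s,\chi)$ and $(\bar s,\bar\chi)$. Comparing positive frequencies, we see that
\[
2f_{g,\omega}\sim\Op\bigl(|t|^{-\beta}(1-\theta)\bigr)(\omega\,U|g+\bar\omega\,V|g).
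\]
In particular, $U+V\sim0$ would make $f$ smooth. Suppose that $f_{g,\omega}$ is smooth on an interval $J$. Then $U\sim\zeta V$ on $gJ$, where $\zeta$ is the $(s-\bar s)$-density with $\zeta|g=-\bar\omega^2(du)^{s-\bar s}$ on $J$.

The $\tGa$-translates of any open interval cover $X$. If $V\sim0$ on some interval, then $V\sim0$ everywhere; hence $U\sim0$ on $gJ$, hence everywhere, and $f$ is smooth. So $V$ is nowhere $\sim0$. It follows that on any open set there is at most one smooth $\zeta$ with $U\sim\zeta V$. By automorphy,
\[
U\sim\chi(\gamma)^{-2}(\zeta|\gamma)V\quad\text{on }\gamma^{-1}gJ .
\]
By uniqueness these factors agree on overlaps. Thus $\zeta$ extends to a real analytic density on $X$, with $U\sim\zeta V$ and $\zeta|\gamma=\chi(\gamma)^2\zeta$.

By analyticity, $\zeta|g=-\bar\omega^2(du)^{s-\bar s}$ on all of $\R$. In the coordinate $w=-1/u$ at an endpoint of $\R\subset X$, its coefficient is $-\bar\omega^2|w|^{-2(s-\bar s)}$. This has a limit at $w=0$ only if $s$ is real. So $s$ is real, $\zeta$ is the constant function $-\bar\omega^2$, and $\chi^2=1$. But then $\omega=\pm1$ and $U+V\sim0$, a contradiction.
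\end{proof}

For the rest of this section, polynomials have degree less than $m$.

\begin{lem}\label{compact}
Let $I_n$ be intervals with midpoints $x_n$, lengths $h_n\le1$, and $Y(z_{I_n})\le Y_0$. Put $f_n(u)=h_n^{-H}f(x_n+h_nu)$ on $I_0=[-\frac12,\frac12]$. Along a subsequence, and for suitable polynomials $P_n^*$, the functions $f_n-P_n^*$ converge in $L^1(I_0)$ to a function $f_\infty$ which is not a polynomial.

Suppose also that $P_n$ are polynomials, that $c_n\to0$, and that the measure of $\{|f_n-P_n|\le c_n\}$ has lower limit at least $\eps>0$. Then $f_\infty$ agrees with a polynomial on a set of measure at least $\eps$.
\end{lem}

\begin{proof}
Passing to a subsequence, write $b_{z_{I_n}}=\gamma_ng_n$, with $\gamma_n\in\tGa$, $g_n\to g$, and $\omega_n=\chi(\gamma_n)h_n^{-i\Im s}\to\omega\in\mathbb U$. The functions
\begin{equation}\label{Wn}
W_n(u,v)=h_n^{-H}W(x_n+h_nu,h_nv)=\Re\bigl(\omega_nv^{\beta-s}\langle\tau|g_nb_{u+iv},\psi\rangle\bigr)
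\end{equation}
converge locally uniformly to the same expression formed with $g$ and $\omega$. Split $f_n=\int_0^{1/h_n}W_n\,dv/v$ at $v=1$. By (\ref{small}) in situation A and dominated convergence, the first part tends to $f_{g,\omega}$ in $L^1(I_0)$. By (\ref{large}), each derivative of order at least $m$ of the second part is bounded on $I_0$, uniformly in $n$. After subtraction of its Taylor polynomial $P_n^*$ at $0$, the second part converges in $C^\infty(I_0)$ along a subsequence. So $f_\infty-f_{g,\omega}$ is smooth, and lemma \ref{rigid} gives the first assertion.

Under the additional hypothesis, Chebyshev's inequality shows that for large $n$ the polynomials $P_n-P_n^*$ are uniformly bounded on sets of measure $\eps/2$. Their coefficients are therefore bounded, and a subsequence converges to a polynomial $P$. Then $f_n-P_n\to f_\infty-P$ in $L^1$. Hence $\{|f_\infty-P|\le c\}$ has measure at least $\eps$ for every $c>0$.
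\end{proof}

\begin{proof}[Proof of theorem \ref{main}\,b)]
Call $\eps$ \emph{admissible} for a class of intervals if the inequality in b) holds on that class with some $c>0$. Let $\mathcal I(Y_0)$ be the class defined by $Y(z_I)\le Y_0$. For each $Y_0$, some $\eps<1$ is admissible for $\mathcal I(Y_0)$. Otherwise lemma \ref{compact} would apply with $\eps=1$, and its two conclusions would contradict each other.

We pass to arbitrary intervals by subdivision. Let $z_I\in B_\xi$, $h=|I|$, $D=|z_I-\xi|$, and $0<\eta\le\frac1{32}$. Cut $I$ into $\lceil Y(z_I)\rceil$ equal intervals $J$. Their length lies between $r_I/2$ and $r_I=D^2/\rho_\xi$, and $|z_J-\xi|\le2D$. Thus
\[
\tfrac18\le Y_\xi(z_J)\le D^2/|z_J-\xi|^2 .
\]
If $|z_J-\xi|\ge\eta D$, then (\ref{disjoint}) shows that $J\in\mathcal I(\eta^{-2})$, and $r_J\ge\eta^2r_I/2$. The remaining $J$ lie within $2\eta D$ of $\xi$, and exist only if $D\le4h$. Their total length is at most $16\eta h$. Therefore, for $\eps<1$,
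\begin{equation}\label{subdivide}
\begin{gathered}
\text{if $\eps$ is admissible for $\mathcal I(\eta^{-2})$,}\\
\text{then $\eps+16\eta(1-\eps)$ is admissible for all intervals.}
\end{gathered}
\end{equation}
Taking $\eta=\frac1{32}$, we find a number $\eps_1<1$ that is admissible for all intervals.

Now suppose that some $\eps>0$ is not admissible for some $\mathcal I(Y_0)$. Lemma \ref{compact} produces a limit $f_\infty$ that agrees with a polynomial $P$ on a set $F\subset I_0$ of positive measure. Fix an interval $J\subset I_0$ and put $J_n=x_n+h_nJ$. The hyperbolic distance between $z_{J_n}$ and $z_{I_n}$ is independent of $n$, so $r_{J_n}\gg_J h_n$. As $\eps_1$ is admissible, there is a constant $c_J>0$ such that $|f_n-P_n^*-P|\le c_J$ on at most the proportion $\eps_1$ of $J$. But $f_n-P_n^*-P\to0$ in $L^1(F)$. Hence $|F\cap J|\le\eps_1|J|$ for every $J$, contrary to the Lebesgue density theorem.

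Thus every $\eps>0$ is admissible for every $\mathcal I(Y_0)$, and (\ref{subdivide}) with small $\eta$ completes the proof.
\end{proof}

\section{Behavior near a given point}\label{pointsec}

We keep the hypotheses (\ref{hyp}). Following Calder\'on and Zygmund \cite{CZ}, write $f\in T^p_\alpha(x_0)$ if there is a polynomial $P$ with $\|f-P\|_{[x_0-h,x_0+h]}=O(h^\alpha)$ as $h\to0$. The supremum of these $\alpha$ is the \emph{$p$-exponent} of $f$ at $x_0$. For $p=\infty$ it is the pointwise H\"older exponent.

If $\alpha$ is not a non-negative integer, a standard argument shows that
\begin{equation}\label{campanato}
E(f,[x_0-h,x_0+h])=O(h^\alpha)\quad\Longrightarrow\quad f\in T^p_\alpha(x_0).
\end{equation}
Indeed, let $P_k$ be a best approximation for $h=2^{-k}$. The coefficient of $(x-x_0)^j$ in $P_k-P_{k+1}$ is $O(2^{k(j-\alpha)})$. For $j>\alpha$ the same bound follows for the coefficient in $P_k$. For $j<\alpha$ the coefficients converge at this rate, and their limits define $P$.

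At a cusp $\xi$, theorem \ref{main} and lemma \ref{Slemma} give, for $2h<\rho_\xi$,
\begin{equation}\label{atcusp}
E(f,[\xi-h,\xi+h])\asymp\rho_\xi^{-H}h^{2H}+M_\xi(h).
\end{equation}
The $p$-exponent at $\xi$ is thus the least of $2H$ and the numbers $\Re\nu$, for $\nu$ occurring in $\sigma_\xi$.

Now suppose that $x_0$ is not a cusp. Put $d_\xi=|x_0-\xi|$, and call $\xi$ \emph{close} to $x_0$ if $d_\xi<\rho_\xi/2$, that is, if $B_\xi$ meets the vertical line over $x_0$. By (\ref{disjoint}), only finitely many close cusps have $\rho_\xi$ above a given bound. The line cannot end inside a single horodisc, so
\begin{equation}\label{returns}
Y(x_0+ih)=1\quad\text{for a sequence of values }h\to0 .
\end{equation}

\begin{thm}\label{point}
Suppose that $x_0$ is not a cusp, let $\alpha\in\R$, and consider the condition
\[
(*)\qquad \alpha\le H,\quad\text{and}\quad M_\xi(d_\xi)=O(d_\xi^{\,\alpha})\ \text{ for the cusps $\xi$ close to $x_0$.}
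\]
\begin{itemize}
\item[\rm a)] If $(*)$ holds and $\alpha$ is not a non-negative integer, then $f\in T^p_\alpha(x_0)$.
\item[\rm b)] If $(*)$ fails, then $f\notin T^p_\alpha(x_0)$. In fact, for every polynomial $P$, the quotient $|f(x)-P(x)|/|x-x_0|^\alpha$ tends to $\infty$ along a set of positive upper density at $x_0$.
\end{itemize}
\end{thm}

\begin{proof}
a) For $d_\xi\le y\le\rho_\xi$ we have
\[
y^{-\alpha}M_\xi(y)\ll d_\xi^{-\alpha}M_\xi(d_\xi)+\rho_\xi^{-\alpha}M_\xi(\rho_\xi).
\]
For $\lambda\ne0$ this holds because each term on the left is monotone. For $\lambda=0$, the function $\ell(y)=y^{-\nu}M_\xi(y)$ is convex in $\log y$, which settles the case $\nu=\alpha$. It also satisfies $\ell(y)\le(1+|\log(y/y')|)\,\ell(y')$; take $y'=d_\xi$ if $\nu<\alpha$, and $y'=\rho_\xi$ if $\nu>\alpha$.

By $(*)$ and (\ref{Mrho}), it follows that $M_\xi(y)=O(y^\alpha)$ in this range, for all close cusps. Let $I$ be centered at $x_0$, of length $h$. If $z_I\in B_\xi$, then $\xi$ is close, and $D=|z_I-\xi|$ lies in $[d_\xi,\rho_\xi]$. Lemma \ref{Slemma} gives $E(S_I,I)=O((h/D)^mD^\alpha)=O(h^\alpha)$. In all cases $r_I^H\le h^\alpha$. Now apply theorem \ref{main} and (\ref{campanato}).

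b) We may take $m>\deg P$. It suffices to find $c>0$, $h_n\to0$, and sets $F_n\subset[x_0-h_n,x_0+h_n]$ with $|F_n|\ge ch_n$ and $h_n^{-\alpha}\inf_{F_n}|f-P|\to\infty$. One then removes from $F_n$ the points within $ch_n/4$ of $x_0$, and takes the union. If $\alpha>H$, such sets are provided by (\ref{returns}) and theorem \ref{main}\,b).

Otherwise $\alpha\le H$, and $d_\xi^{-\alpha}M_\xi(d_\xi)\to\infty$ along a sequence of close cusps. For these, $I=[\xi-d_\xi,\xi+d_\xi]$ satisfies $z_I\in B_\xi$ and $r_I^H=o(M_\xi(d_\xi))$. The hypotheses (\ref{hyp}) hold for the exponent $1$ and for some exponent $p_1>1$. For both, $E(f,I)\asymp M_\xi(d_\xi)$. Let $P_1$ be a best approximation in $L^{p_1}(I)$. With normalized norms on $I$, the equivalence of norms on polynomials gives
\[
\|f-P\|_{p_1}\ll\|f-P_1\|_{p_1}+\|P_1-P\|_1\ll M_\xi(d_\xi)+\|f-P\|_1\ll\|f-P\|_1 .
\]
By H\"older's inequality, the set on which $|f-P|\ge\frac12\|f-P\|_1\gg M_\xi(d_\xi)$ occupies a fixed proportion of $I$. Take $h_n=2d_\xi$.
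\end{proof}

In particular, the $p$-exponent at $x_0$ is the same for all $p$ allowed by (\ref{hyp}), namely
\[
\min\Bigl(H,\ \liminf_{\xi}\frac{\log M_\xi(d_\xi)}{\log d_\xi}\Bigr).
\]
Here $\xi$ runs over the close cusps with $\sigma_\xi\ne0$, and the lower limit is $\infty$ if there are only finitely many.

We record a common special case. Suppose that $\G\subset PSL(2,\Z)$, that $\sigma_{a/q}\neq0$ exactly on a non-empty $\G$-invariant set $\mathcal C$ of cusps, and that $M_{a/q}(y)\asymp q^{-2(H-\nu)}y^\nu$ on $\mathcal C$, with $\nu<H$. Let $\iota(x_0)$ be the supremum of $2$ and of all $\iota$ such that $|x_0-a/q|<q^{-\iota}$ for infinitely many $a/q\in\mathcal C$. The $p$-exponent at an irrational point is then
\begin{equation}\label{exponent}
\nu+2(H-\nu)/\iota(x_0).
\end{equation}
By the Jarn\'{\i}k--Besicovitch theorem for classes of cusps \cite[\S7]{Pa}, the set $\{\iota(x_0)=\iota\}$ has Hausdorff dimension $2/\iota$, for $2\le\iota\le\infty$. So the points with $p$-exponent $\alpha$ form a set of dimension
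\begin{equation}\label{spectrum}
(\alpha-\nu)/(H-\nu)\qquad(\nu\le\alpha\le H).
\end{equation}

\section{Behavior of the first antiderivative}\label{firstsec}

We return to the setting of the introduction. Let $\G\subset SL(2,\Z)$ have finite index, and let $\tau\in V^{-\infty}_{\lambda,\delta}$ be $\G$-invariant, with $\Re\tau\not\equiv0$. Suppose that $\lambda\in i\R$, or that $\delta=0$ and $-1<\lambda<1$. Suppose also that $\tau$ and its $SL(2,\Z)$-translates have continuous antiderivatives. By Schmid's regularity theorem \cite{S}, these assumptions hold for all the distributions in the main theorem of \cite{MS}.

Write $\tau=c_\infty+\phi'$, with $\phi$ periodic of mean zero. Then $f=\Re\phi$ is of the form (\ref{deff}), with $\beta=1$ and $H=\frac12(1+\Re\lambda)\in(0,1)$. For a reduced fraction $a/q$, let $c_{a/q}$ be the constant Fourier coefficient of $\tau|\gamma$, where $\gamma\in SL(2,\Z)$ maps $\infty$ to $a/q$. These numbers take finitely many values, which include $c_\infty$ up to sign. They all vanish exactly when $\tau$ is cuspidal.

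Let us check (\ref{hyp}). If $\tau=\Phi'$ locally, then
\begin{equation}\label{parts}
\tau|g=\bigl((g')^{s-1}\,\Phi\circ g\bigr)'-\bigl((g')^{s-1}\bigr)'\,\Phi\circ g .
\end{equation}
So $\tau|g$ has local antiderivatives that are jointly continuous in $g$ and $x$. In particular $\tau_\xi$ has a continuous antiderivative near $\xi=a/q$. Away from $\xi$, averaging the Fourier series gives $\tau_\xi=\pm c_\xi|qx-a|^{\lambda-1}$, with the plus sign if $\delta=0$. Continuity forces $c_\xi=0$ unless $\lambda>0$, and excludes any term supported at $\xi$. Thus $\tau_\xi=0$ if $\Re\lambda\le0$. If $\lambda>0$, we may take
\begin{equation}\label{Sfirst}
S_\xi(x)=\frac{\Re c_\xi}{\lambda q}\sgn(qx-a)\,|qx-a|^\lambda,\qquad M_\xi(y)\asymp|\Re c_\xi|\,q^{\lambda-1}y^\lambda .
\end{equation}
In both cases $\nu_0>0$, and we use $p=\infty$.

It remains to see that $\Re\tau$ is not smooth. An automorphic density that is smooth on $\R$ vanishes at the hyperbolic fixed points, because $\Re s\ne0$, and hence vanishes identically. For real $\lambda$ we apply this to $\Re\tau$. For non-real $\lambda$, take $\gamma\in\G$ with $\gamma\infty\ne\infty$. If $\Re\tau=\Re((\gamma')^s\,\tau\circ\gamma)$ were smooth, then $\tau\circ\gamma$ would be smooth wherever $(\gamma')^s$ is not real. Then $\tau$ would be smooth on an interval, hence everywhere, hence zero.

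\begin{thm}\label{first}
For an interval $I$ of length $h$, let $\Delta$ be the minimum of $|qz_I-a|$ over all non-zero $(a,q)\in\Z^2$, and let $a/q$ be a minimizing fraction. Put
\[
\Omega(I)=\Delta^{1+\Re\lambda}+|\Re c_{a/q}|\,h\,\Delta^{\Re\lambda-1}+|\Re c_\infty|\,h .
\]
There is an $h_0>0$ such that, uniformly for all $I$ with $h\le h_0$,
\[
\osc_I\Re\phi\ \asymp\ \Omega(I).
\]
Moreover, for each $\eps>0$ there is a $c>0$ such that, for all these $I$ and all $A\in\R$,
\[
\bigl|\{x\in I:\ |\Re\phi(x)-A|\le c\,\Omega(I)\}\bigr|\le\eps h .
\]
\end{thm}

\begin{proof}
We have $h/\Delta^2=\max_\xi Y_\xi(z_I)\ge\sqrt3/2$. So $q\ne0$ for small $h$, and $r_I\asymp\Delta^2$. If $Y(z_I)=1$, then $\Omega(I)\asymp h^H=r_I^H$. Otherwise $z_I\in B_\xi$, with $\xi=a/q$.

Put $S(x)=S_I(x)-x\Re c_\infty$, with $S_\xi$ as in (\ref{Sfirst}), or zero if $\Re\lambda\le 0$. Then $(f-S)'$ equals $\Re\tau$ in the first case and $\Re(\tau-\tau_\xi)$ in the second. By theorem \ref{main}\,a), $f-S=P+O(r_I^H)$ on $I$, with $\deg P<m$. For any fixed real $v\in C_c^\infty(-\frac12,\frac12)$, lemma \ref{decay} gives
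\[
\int(f-S)'(x)\,v\Bigl(\frac{x-x_I}h\Bigr)dx\ll h^HY(z_I)^{-H}=r_I^H .
\]
Integrating by parts, we get the same bound with $P'$ in place of $(f-S)'$. Finitely many such $v$ determine $P'$, so $\osc_IP\ll r_I^H$. Hence
\begin{equation}\label{oscerror}
\osc_I(f-S)\ll r_I^H .
\end{equation}
If $Y(z_I)=1$, both assertions now follow from theorem \ref{main}\,b).

Suppose that $z_I\in B_\xi$, and let $L$ be the sum of the last two terms of $\Omega(I)$. On $I$ we have $|qx-a|\le2\Delta\ll\sqrt h$ and
\[
S'(x)=\Re c_\xi\,|qx-a|^{\Re\lambda-1}-\Re c_\infty .
\]
For small $h_0$ the first term, if it is not zero, is at least twice as large as the second. Thus $S$ is monotone on $I$, with $|S'|\gg L/h$. Also $\osc_IS\ll L$, because $\int_I|qx-a|^{\lambda-1}dx\ll h\Delta^{\lambda-1}$ for $0<\lambda<1$. With (\ref{oscerror}), this gives the upper bound.

Let $K$ be large. If $L>Kr_I^H$, then by (\ref{oscerror}) the inequality $|f-A|\le L/K$ confines $S$ to an interval of length $O(L/K)$. It therefore holds on a set of measure $O(h/K)$, which is at most $\eps h$ for suitable $K=K(\eps)$. If $L\le Kr_I^H$, we apply theorem \ref{main}\,b). This proves the last assertion, which implies the lower bound for the oscillation.
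\end{proof}

We can now give the final form of (\ref{MScases}). Recall that $Q_\alpha$ has \emph{approximate limit} $\infty$ at $x_0$ if each set $\{Q_\alpha\le K\}$ has density zero there.

\begin{thm}\label{final}
Let $x_0$ be irrational, with convergents $a_n/q_n$, and let $\alpha>0$. The following hold as $x\to x_0$, and also for each of the one-sided limits.
\begin{itemize}
\item[\rm a)] $\limsup Q_\alpha=\infty$ if and only if either $\alpha>H$, or $\lambda>0$ and the numbers $q_n^{\alpha-1}q_{n+1}^{\alpha-\lambda}$ with $\Re c_{a_n/q_n}\ne0$ are unbounded.
\item[\rm b)] $\limsup Q_H\ge c$, with $c>0$ independent of $x_0$.
\item[\rm c)] If $\tau$ is cuspidal, $Q_\alpha$ has approximate limit $\infty$ if and only if $q_n^{\alpha}q_{n+1}^{\alpha-2H}\to\infty$.
\item[\rm d)] If $\tau$ is cuspidal, then $\limsup Q_H\le K_\tau<\infty$, with equality for almost all $x_0$. Here $K_\tau$ is the best global H\"older constant of index $H$, for $\Re\phi$ if $\lambda$ is real, and for $\phi$ if $\lambda$ is not real.
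\end{itemize}
\end{thm}

\begin{proof}
The points $z_I$ attached to $[x_0-h,x_0]$, $[x_0,x_0+h]$ and $[x_0-h,x_0+h]$ are at bounded hyperbolic distance from each other, so the three values of $\Delta$ are comparable. If the minimizing fractions differ, then $\Delta^2\asymp h$ by (\ref{disjoint}), and $\Omega\asymp h^H$ for all three. In any case the three values of $\Omega$ are comparable. We write $\Omega(h)$ for any of them.

a) The upper limit, one-sided or not, is finite exactly when $\Omega(h)=O(h^\alpha)$. It therefore suffices to treat the two-sided limit, to which theorem \ref{point} applies, as $H<1$. By Legendre's theorem every close cusp is a convergent. For $\xi=a_n/q_n$ we have $d_\xi\asymp(q_nq_{n+1})^{-1}$, so for $\lambda>0$, (\ref{Sfirst}) gives
\[
d_\xi^{-\alpha}M_\xi(d_\xi)\asymp|\Re c_\xi|\,q_n^{\alpha-1}q_{n+1}^{\alpha-\lambda}.
\]
A convergent that is not close has $q_{n+1}\le2q_n$, and contributes a bounded term when $\alpha\le H$.

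b) By (\ref{returns}), $\Omega(h)\gg h^H$ for a sequence $h\to0$, with a constant independent of $x_0$.

c) If $h^{-\alpha}\Omega(h)\to\infty$, the approximate limit is $\infty$ by the last part of theorem \ref{first}. Otherwise $Q_\alpha$ is uniformly bounded on the sets $h/2\le|x-x_0|\le h$, for a sequence $h\to0$, and the approximate limit is not $\infty$. Since convergents are best approximations,
\[
\Omega(h)\asymp\min\nolimits_n\,(q_{n+1}^{-1}+q_nh)^{2H},
\]
and the minimizing index tends to $\infty$ as $h\to0$. For $\alpha\ge2H$, both $h^{-\alpha}\Omega(h)$ and $q_n^\alpha q_{n+1}^{\alpha-2H}$ tend to $\infty$. For $\alpha<2H$,
\[
h^{-\alpha}(q_{n+1}^{-1}+q_nh)^{2H}\ \ge\ q_n^\alpha\,q_{n+1}^{\alpha-2H},
\]
and the two sides are comparable at $h=(q_nq_{n+1})^{-1}$. This proves the equivalence.

d) Theorem \ref{first}, applied to the real and imaginary parts, shows that $K_\tau<\infty$, and the inequality is obvious. We prove equality from the right; the left side is analogous. By (\ref{parts}), $F(g)=\int_0^1\tau|g$ is a continuous function on $\G\backslash SL(2,\R)$. It satisfies
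\[
h^{-H}\bigl(\phi(x+h)-\phi(x)\bigr)=h^{i\Im\lambda/2}\,F(b_{x+ih}).
\]
Suppose that $\lambda$ is not real. The flow $g\mapsto gb_{ih}$ is mixing \cite{HM}, so its product with the rotation $\omega\mapsto\omega h^{i\Im\lambda/2}$ of the unit circle is ergodic. Almost every orbit of the product therefore accumulates everywhere as $h\to0$. This property of $(g,\omega)$ depends only on the point $g(0)$. Indeed, rotations and $-1$ commute with the flow, and $n_tb_{ih}=b_{ih}n_{th}$. So for almost all $x_0$ it holds for $(b_{x_0+i},1)$, and then $\limsup Q_H=\sup|F|\ge K_\tau$. For real $\lambda$, omit the circle and replace $F$ by $\Re F$.
\end{proof}

If some $\Re c_{a/q}$ is non-zero, then (\ref{exponent}) and (\ref{spectrum}) apply with $\nu=\lambda$. The H\"older exponent of $\Re\phi$ at an irrational point is $\lambda+(1-\lambda)/\iota(x_0)$, and each value $\alpha\in[\lambda,H]$ is taken on a set of dimension $2(\alpha-\lambda)/(1-\lambda)$.

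\section{Final remarks}\label{finalsec}

Let $\tau$ be the boundary value of a non-zero holomorphic form of weight $k>0$ for a subgroup of finite index in $SL(2,\Z)$, and let $\mu_+\ne0$. Then $H=\beta-k/2$. As $\tau$ has no negative frequencies, smoothness of $f$ would imply smoothness of $\tau$, which hyperbolic fixed points rule out as before. The constant term $\tau_{a/q}$ is the boundary value of $c_{a/q}(qz-a)^{-k}$, where $|c_{a/q}|$ depends only on the class of the cusp. Hence
\[
M_{a/q}(y)\asymp|c_{a/q}|\,q^{-k}y^{\beta-k}.
\]
For $p=\infty$, the results of section \ref{pointsec} reproduce the pointwise exponents of \cite{Ja,CPR,Pa}. Theorem \ref{point} also decides whether a non-integral exponent is attained, and theorem \ref{main} describes $f$ at every scale.

Finite $p$ allows smaller $\beta$. The theta function has $k=\frac12$, and $c_{a/q}=0$ exactly when $q\equiv2\pmod4$. With $\beta=b/2$ it yields the real and imaginary parts of
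\[
F_b(x)=\sum\nolimits_{n\ge1}n^{-b}e(n^2x),\qquad \tfrac12<b\le1 .
\]
Here $H=b/2-1/4$ and $\nu_0=(b-1)/2$, so (\ref{hyp}) holds for $1\le p<2/(1-b)$. From (\ref{exponent}) and (\ref{spectrum}) we obtain:

\begin{cor}
Let $\frac12<b\le1$ and $1\le p<2/(1-b)$. The $p$-exponent of $F_b$ at every irrational point $x_0$ is $\frac12\bigl(b-1+1/\iota(x_0)\bigr)$, where $\iota$ is formed with the fractions for which $q\not\equiv2\pmod 4$. For $\frac b2-\frac12\le\alpha\le\frac b2-\frac14$, the points with $p$-exponent $\alpha$ form a set of Hausdorff dimension $4\alpha+2-2b$.
\end{cor}

Seuret and Ubis proved the dimension formula for $p=2$ and $\alpha\ge0$. They conjectured its extension to negative $\alpha$ at the end of \cite[\S1]{SU}.

We now justify the claim that (\ref{hyp}) cannot be weakened. Suppose that $f$ is not smooth, and is locally in $L^p$, or continuous if $p=\infty$. Neither (\ref{Wbounds}) nor lemma \ref{rigid} uses the inequalities in (\ref{hyp}). For small $y$ we have $W(\cdot,y)=\Op(\Psi(yt))f$, the convolution of $f$ with a rescaled Schwartz function of integral zero. At a Lebesgue point $x_0$ that is not a cusp, $W(x_0+hu,hv)$ therefore tends to $0$ with $h$, for all $u\in\R$ and $v>0$. If $H\le0$, the limit of (\ref{Wn}) along a subsequence of (\ref{returns}) vanishes identically. Then $f_{g,\omega}=0$, contrary to lemma \ref{rigid}. So $H>0$. At a cusp $\xi$, H\"older's inequality, or continuity, gives $W(\xi+hu,hv)=o(h^{-1/p})$. By (\ref{Wbounds}) the same holds for $W_\xi$. Its values at finitely many $(u,v)$ determine $h^{-1}\sigma_\xi(t/h)$ linearly, so $M_\xi(h)=o(h^{-1/p})$. Thus $\nu_0>-1/p$.

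Two limitations should be noted. The constants in the lower bounds come from compactness, and are not explicit. And when $\alpha$ is a non-negative integer, theorem \ref{point} gives only a necessary condition for $f\in T^p_\alpha(x_0)$. The latter point does not affect the functions $\Re\phi$, for which $0<H<1$.

\begin{thebibliography}{99}

\bibitem{BV} F. Broucke and J. Vindas, \emph{The pointwise behavior of Riemann's function}, arXiv:2109.08499.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961), 171--225.

\bibitem{Ch} F. Chamizo, \emph{Automorphic forms and differentiability properties}, Trans. Amer. Math. Soc. 356 (2004), 1909--1935.

\bibitem{CPR} F. Chamizo, I. Petrykiewicz and S. Ruiz-Cabello, \emph{The H\"older exponent of some Fourier series}, J. Fourier Anal. Appl. 23 (2017); arXiv:1504.04998.

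\bibitem{Du} J. J. Duistermaat, \emph{Self-similarity of ``Riemann's nondifferentiable function''}, Nieuw Arch. Wisk. (4) 9 (1991), 303--337.

\bibitem{Ge} J. Gerver, \emph{The differentiability of the Riemann function at certain rational multiples of $\pi$}, Amer. J. Math. 92 (1970), 33--55; \emph{More on the differentiability of the Riemann function}, ibid. 93 (1971), 33--41.

\bibitem{Har} G. H. Hardy, \emph{Weierstrass's non-differentiable function}, Trans. Amer. Math. Soc. 17 (1916), 301--325.

\bibitem{HT} M. Holschneider and Ph. Tchamitchian, \emph{Pointwise analysis of Riemann's ``nondifferentiable'' function}, Invent. Math. 105 (1991), 157--175.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, vols. I and III, Springer, 1983 and 1985.

\bibitem{HM} R. Howe and C. C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

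\bibitem{Ja} S. Jaffard, \emph{The spectrum of singularities of Riemann's function}, Rev. Mat. Iberoamericana 12 (1996), 441--460.

\bibitem{MS} S. D. Miller and W. Schmid, \emph{The highly oscillatory behavior of automorphic distributions for $SL(2)$}, Lett. Math. Phys. 69 (2004), 265--286; arXiv:math/0402382.

\bibitem{Ot} J.-P. Otal, \emph{Sur les fonctions propres du laplacien du disque hyperbolique}, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 161--166.

\bibitem{Pa} C. Pastor, \emph{On the regularity of fractional integrals of modular forms}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1603.06491.

\bibitem{Pe} I. Petrykiewicz, \emph{H\"older regularity of arithmetic Fourier series arising from modular forms}, arXiv:1311.0655.

\bibitem{S} W. Schmid, \emph{Automorphic distributions for $SL(2,\R)$}, in: Conf\'erence Mosh\'e Flato 1999, vol. I, Kluwer, 2000, 345--387.

\bibitem{SU} S. Seuret and A. Ubis, \emph{Local $L^2$-regularity of Riemann's Fourier series}, Ann. Inst. Fourier 67 (2017); arXiv:1405.0810.

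\end{thebibliography}

\end{document}
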